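\documentclass{llncs}
\usepackage{amsmath,amssymb}
\title{Optimal Conversion of Circuit Cliquewidth into Treewidth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\begin{document}
\maketitle

\begin{abstract}
Razgon and Petke proved that a Boolean circuit of cliquewidth $k$ has an equivalent circuit of treewidth at most $18k+2$. We determine the best possible bound up to an additive constant. Every circuit $Z$ of cliquewidth $k$ has an equivalent circuit of treewidth at most $3k+2$ with $O(|Z|)$ gates. Conversely, some circuits of cliquewidth at most $k$ have no equivalent circuit, of any size, of treewidth below $3k-O(1)$.

We also answer the question of Razgon and Petke about rankwidth: for circuits of rankwidth $r$, the best possible bound on the treewidth is $\Theta(r^2)$. Finally, we compile circuits of cliquewidth $k$ into deterministic {\sc dnnf}s of size $O(11^k|Z|)$.
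\end{abstract}

\section{Introduction}
A graph of small cliquewidth can have arbitrarily large treewidth. For Boolean circuits this gap closes once a circuit may be replaced by an equivalent one. Razgon and Petke \cite{RP} showed that a circuit $Z$ of cliquewidth $k$ can be replaced by a circuit of treewidth at most $18k+2$ with at most $4|Z|$ gates.

In this paper we find how much treewidth is really needed. Let $\tau(k)$ be the least number such that every function with a circuit of cliquewidth at most $k$ has a circuit of treewidth at most $\tau(k)$. Our main result is
$$3k-O(1)\ \leq\ \tau(k)\ \leq\ 3k+2.$$
The upper bound is constructive. It keeps the size linear, although our constant is $17$ rather than $4$. The lower bound holds against circuits of unlimited size.

The factor $3$ has the following source. One label of a clique decomposition can carry a ternary digit in one direction and, for two of the three values of that digit, a bit in the other direction. Three gates suffice to simulate this. Since there are only five outcomes, one might hope to approach $\log_2 5$ gates per label by encoding many labels together. We show that in general all such savings add up to at most a constant.

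We obtain two further results. It is asked in \cite{RP} whether the treewidth needed for a function can be exponential in the rankwidth of a circuit computing it. We show that the correct dependence is quadratic. We also improve the bound $O(9^{18k}k^2|Z|)$ of \cite{RP} on the size of a decomposable negation normal form ({\sc dnnf}) to $O(11^k|Z|)$, and our {\sc dnnf} is deterministic.

\section{Related Work}
Circuit treewidth was studied as a parameter of Boolean functions by Jha and Suciu \cite{JS}. To our knowledge, $18k+2$ has remained the best bound in terms of cliquewidth. Our upper bound builds on the idea of \cite{RP} to attach a few gates to each label and to connect them along the hierarchy of labels. That construction pays a factor $2$ for disjoint unions, a factor $3$ for separating gate types, and three gates per label. We remove the first two factors. This requires a different choice of the three gates.

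Later work concentrated on compiling circuits of small treewidth. Bova and Szeider \cite{BS} obtained sentential decision diagrams of size linear in the number of variables. Amarilli et al.\ \cite{ACMS} obtained deterministic structured {\sc dnnf}s of size singly exponential in the treewidth, and Capelli et al.\ \cite{TDD} did so with a canonical representation. These results apply to cliquewidth through \cite{RP}, and $3k+2$ can now replace $18k+2$ in all such applications. Mengel and Wallon \cite{MW} compare width measures, up to constant or logarithmic factors, for {\sc cnf} encodings with auxiliary variables.

Our lower bound treats a circuit as a sequence of sweeps over its input. Driving each sweep into a terminal set of states is in the spirit of Sipser's argument for sweeping automata \cite{Sip}, and our hard function is a form of pointer chasing \cite{NW}. For rankwidth we use the description of neighbourhoods by subspaces, due to Bui-Xuan, Telle and Vatshelle \cite{BTV}. They showed that Boolean-width is at most quadratic in rankwidth, and Bergougnoux, Korhonen and Nederlof \cite{BKN} proved this tight. For circuits there is an additional difficulty, since the subspaces must be transmitted without creating cycles.

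\section{Preliminaries}
A \emph{circuit} $Z$ is a DAG with one input gate per variable, {\sc not} gates, and {\sc and} and {\sc or} gates of any positive fan-in. We write $|Z|$ for its number of gates and $functions(Z)$ for the set of functions computed by its gates. We fix a topological order of each circuit and use $<$ and $\max$ for gates with respect to this order.

A \emph{tree decomposition} of $Z$ assigns sets of gates, called \emph{bags}, to the nodes of a tree. The two ends of each wire must share a bag, and the nodes containing any given gate must form a nonempty subtree. The width is the largest bag size minus one, and the \emph{treewidth} is the least possible width.

A \emph{$k$-expression} is a rooted tree $T$ that builds a directed graph with vertex labels $1,\dots,k$. A leaf creates one vertex, and a binary node takes a disjoint union. A unary node either renames a label $i$ to $j$, or adds all arcs from label $i$ to a label $j\neq i$. The \emph{cliquewidth} of $Z$ is the least $k$ for which a $k$-expression builds its DAG.

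A \emph{class} at a node $t$ is a nonempty set consisting of all vertices with a given label in the graph built at $t$. We regard classes just as sets of gates. Every non-singleton class $P$ arises as the union of two classes, which are the \emph{children} of their \emph{parent} $P$. Hence there are fewer than $|Z|$ non-singleton classes. The nodes at which $S$ is a class form a vertical path, whose highest node we denote by $top(S)$. We write $S'\to S$ if some node adds all arcs from the class $S'$ to the class $S$.

\section{From cliquewidth $k$ to treewidth $3k+2$}
This section proves the upper bound.

\begin{theorem}\label{upper}
For every circuit $Z$ of cliquewidth $k$ there is a circuit $Z^*$ of treewidth at most $3k+2$ with $|Z^*|\leq17|Z|$ and $functions(Z)\subseteq functions(Z^*)$. Given a $k$-expression $T$ of $Z$, the circuit $Z^*$ and its tree decomposition can be found in time $O(k|T|)$.
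\end{theorem}

For a class $S$ with parent $P$, define
$$I(S)=I(P)\cup\bigcup_{S'\to S}S',$$
omitting $I(P)$ if $S$ has no parent. Every gate of $I(S)$ has a wire to every gate of $S$, and $I(\{g\})$ is the set of all in-neighbours of $g$.

A class appears to need four bits: the conjunction and disjunction of $I(S)$, and those of $S$. Call $S$ \emph{mixed} under an assignment if its gates take both values. The last two bits can be recovered from one value taken in $S$ together with a bit telling whether $S$ is mixed. Both of the first two bits are needed only if $S$ contains an {\sc and} gate and an {\sc or} gate. In that case the conjunction of $I(S)$ is itself a value taken in $S$. So three bits always suffice.

We now define the \emph{main gates} of $Z^*$.
\begin{itemize}
\item A non-singleton class $S$ has an {\sc or} gate $mix(S)$.
\item If, in addition, $I(S)\neq\emptyset$, then $S$ has one or two \emph{entry gates}. It has an {\sc and} gate $iand(S)$ if it contains an {\sc and} gate. It has an {\sc or} gate $ior(S)$ if it contains an {\sc or} gate or contains no {\sc and} gate.
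\item A singleton class $\{g\}$ has the \emph{original gate} $g$, with its type unchanged. Unless $g$ is an input, it is also the entry gate of $\{g\}$, denoted by $iand(\{g\})$ if it is an {\sc and} gate and by $ior(\{g\})$ otherwise. We read $mix(\{g\})$ as $0$ and omit the corresponding wires.
\end{itemize}
Put $rep(\{g\})=g$. For a non-singleton class $S$, put $rep(S)=iand(S)$ if $S$ has two entry gates, and otherwise put $rep(S)=rep(S_1)$ for a fixed child $S_1$. Let $\Gamma(S)$ consist of $rep(S)$, $mix(S)$ and the entry gates of $S$. Then $|\Gamma(S)|\leq3$.

The gates are connected as follows, where $P$ is the parent of $S$:
\begin{align}
iand(S)&=iand(P)\wedge\bigwedge_{S'\to S}rep(S')\wedge\bigwedge_{S'\to S}\neg mix(S'),\label{eand}\\
ior(S)&=ior(P)\vee\bigvee_{S'\to S}rep(S')\vee\bigvee_{S'\to S}mix(S'),\label{eor}\\
mix(P)&=\bigvee_{S\text{ child of }P}\bigl(mix(S)\vee(rep(S)\oplus rep(P))\bigr).\label{emix}
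\end{align}
In (\ref{eand}) and (\ref{eor}) the term of $P$ is omitted if $P$ does not exist or $I(P)=\emptyset$. In (\ref{eor}) we use $iand(P)$ in place of $ior(P)$ if it is the only entry gate of $P$. An original {\sc not} gate receives just one of the wires listed in (\ref{eor}).

The following \emph{auxiliary gates} implement $\oplus$ and $\neg$. A term $a\oplus b$ is supplied as the two inputs $a\wedge\neg b$ and $\neg a\wedge b$, using four gates. If $S'\to S$, then both classes are present at the lower of $top(S')$ and $top(S)$. If $S$ is a class at $top(S')$, we take $\neg mix(S')$ in (\ref{eand}) from a single {\sc not} gate \emph{owned} by $S'$. All remaining gates $mix(S')$ in (\ref{eand}) are collected by one {\sc or} gate followed by one {\sc not} gate, both owned by $S$.

\begin{theorem}\label{correct}
$Z^*$ is acyclic, and each original gate computes the same function in $Z^*$ as in $Z$.
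\end{theorem}

\begin{theorem}\label{width}
$Z^*$ has a tree decomposition of width at most $3k+2$ with $O(|T|)$ bags.
\end{theorem}

{\bf Proof of Theorem \ref{upper}.}
Given these two theorems, only the size and the time remain. Let $n=|Z|$. Each non-singleton class accounts for at most three main gates, eight gates for $\oplus$, and one negation of its $mix$ gate. Each class owns at most two further gates. Thus $|Z^*|\leq n+12n+4n$. A bottom-up pass over $T$ finds the classes, the gate types they contain, and the relation $\to$. A top-down pass finds the classes with $I(S)\neq\emptyset$. These passes, and writing the wires and bags, take time $O(k|T|)$. $\blacksquare$

\subsection{Proof of Theorem \ref{correct}}
Give each main gate a \emph{time}, which is a gate of $Z$. An original gate $g$ has time $g$, a non-original entry gate of $S$ has time $\max I(S)$, and $mix(S)$ has time $\max S$. The time of $rep(S)$ is at most $\max S$. It is strictly smaller if $rep(S)$ is not original, because $rep(S)$ is then an entry gate of a class contained in $S$.

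In (\ref{eand})--(\ref{emix}), no gate on the right has a larger time than the gate on the left. The time strictly increases if the left gate is original, or if the right gate is a non-original gate used as a $rep$. A cycle could therefore use only three kinds of dependency: from a $mix$ gate to that of the parent, from a $mix$ gate to an entry gate, and from an entry gate to an entry gate of a child. These form no cycle. The auxiliary gates create no further dependencies, so $Z^*$ is acyclic.

Fix an assignment and evaluate $Z$. We specify intended values for the main gates. An original gate has its value in $Z$. Non-original gates $iand(S)$ and $ior(S)$ have the values $\bigwedge I(S)$ and $\bigvee I(S)$. The gate $mix(S)$ has value $1$ exactly when $S$ is mixed. By acyclicity, it suffices to check that these values are consistent with the wiring.

First, the value of $rep(S)$ is taken by some gate of $S$. Suppose that $S$ has two entry gates. If $\bigwedge I(S)=0$, its {\sc and} gates are $0$, and otherwise its {\sc or} gates are $1$. For the other classes the claim follows by induction. Consequently,
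$$\bigwedge S=rep(S)\wedge\neg mix(S),\qquad \bigvee S=rep(S)\vee mix(S).$$
Together with the definition of $I(S)$, this verifies (\ref{eand}) and (\ref{eor}), apart from the two special conventions. If $iand(P)$ replaces $ior(P)$, then $S$ consists of {\sc not} gates, so $|I(P)|=1$ and the replacement is harmless. For an original {\sc not} gate, every wire listed in (\ref{eor}) carries the value of its unique in-neighbour in $Z$.

Finally, $P$ is mixed exactly when one of its gates differs from $rep(P)$. This happens exactly when some child $S$ is mixed or has $rep(S)\neq rep(P)$, which verifies (\ref{emix}). $\blacksquare$

\subsection{Proof of Theorem \ref{width}}
We first form bags of classes. The bag of a node $t$ of $T$ consists of the classes at $t$. Subdivide the edge from $t$ to a child $t'$ as follows. Start with the bag of $t$, and treat one by one its classes $P$ that have children among the classes at $t'$. In one step add these children, and in the next step drop $P$.

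If $t$ is a union node, each $P$ is replaced by one class. If $t$ merges two labels, then $t$ has at most $k-1$ classes, one of which is replaced by two. So every bag has at most $k+1$ classes. The bags containing a given class form a subtree. Each child shares a bag with its parent, and $S'$ shares a bag with $S$ whenever $S'\to S$.

Replace each class $S$ by $\Gamma(S)$. The bags now have at most $3k+3$ gates. A main gate belongs to $\Gamma(S)$ for a chain of classes, each a child of the next, so its bags still form a subtree. All wires between main gates are covered.

Each conjunction used for $\oplus$ goes into a new leaf bag together with its {\sc not} gate, $rep(S)$, $rep(P)$ and $mix(P)$. This bag has size $5$. The at most three gates owned by a class $S$ are adjacent only to each other and to gates in the bag of $top(S)$, which has size at most $3k$. We attach a copy of that bag to $top(S)$ and add these gates to the copy. $\blacksquare$

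\section{Optimality of the bound}
We now prove the matching lower bound.

\begin{theorem}\label{lower}
There is a constant $c_0$ such that, for every $k\geq1$, some function has a circuit of cliquewidth at most $k$ but no circuit of treewidth less than $3k-c_0$.
\end{theorem}

The hard circuit is a long column of small modules. Its basic element is a \emph{link} between an upper module with gates $u_1,u_2$ and a lower module with a gate $z$. The lower module contains the four gates
$$u_1\wedge u_2,\qquad u_1\vee u_2,\qquad u_1\wedge u_2\wedge\neg z,\qquad u_1\vee u_2\vee z.$$
From the first two it learns the \emph{digit} $u_1+u_2\in\{0,1,2\}$. The upper module takes the conjunction and the disjunction of all four, and so learns whether they are mixed. If the digit is $0$ or $2$, they are mixed exactly when $z=1$. Thus a link sends a digit down and, unless the digit is $1$, a bit up. Its four gates have the same neighbours in the upper module, so they can share a label.

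Let $2R$ \emph{lines} run along the column, each a chain of links, and group them into $R$ \emph{blocks} of two. Block $j$ has a down channel $t_j\in\{0,1,2\}^2$ and an up channel $a_j\in\{0,1\}^2$. Order the channels as $t_1,a_1,\dots,t_R,a_R$.

An \emph{instruction} consists of a target channel, a permutation $\pi$ of its values, and prescribed values for some earlier channels. If the instruction is active and these channels have the prescribed values, then the value of the target below the instruction is the image under $\pi$ of its value above. Nothing else is changed.

A \emph{cell} contains one copy of every instruction. It has a \emph{data variable} $x$, and each of its instructions has a \emph{program variable} $y$ and is active when $x\wedge y=1$. The circuit $Z_{R,N}$ is a column of $N$ cells. All digits enter at the top as $0$, and all bits enter at the bottom as $0$. (Formally, these are additional variables that we always set to $0$.) The output is the bit that reaches the top of the last line.

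\begin{lemma}\label{cw}
$Z_{R,N}$ can be implemented as a circuit of cliquewidth $2R+O(1)$.
\end{lemma}

{\bf Proof.}
Implement an instruction by the following modules, from bottom to top. The first computes a flag $x\wedge y$. Then one module for each tested channel updates the flag. The last applies $\pi$ to a down channel, or $\pi^{-1}$ to an up channel, if the flag is set. Each line also has a module at either end. Every module has constant size, touches at most two lines, and computes each output by a separate subcircuit. Consecutive modules on a line are joined by a link.

The circuit can be evaluated channel by channel. For each channel, first evaluate the flags of the instructions that target it, and then follow the channel in its direction. So there are no cycles.

Build the modules from bottom to top. Use one label per line for the four gates of its unfinished link. Use one label each for the current flag, the current data variable, and the gates whose wires are all present. A constant number of further labels suffices to add the next module. $\blacksquare$

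A \emph{pattern} declares each block \emph{ternary} or \emph{binary}, the last block being binary. In a ternary block we use all nine values of $t_j$ and ignore $a_j$. In a binary block we use $t_j\in\{0,2\}^2$ and all four values of $a_j$. The sequences of values of the used channels, and their prefixes, form a rooted tree. An inner node is a \emph{down node} or an \emph{up node} according to the next channel. It has nine or four children.

An automorphism $g$ of this tree acts on the right by $(xs)g=(xg)(sg_x)$, where $s$ is a letter and $g_x$ is the \emph{local permutation} at $x$. Let $G$ be the group of automorphisms whose local permutations are all even. An element with just one nontrivial local permutation is performed by an instruction. Every element of $G$ is a product of at most $16^R$ such elements, one per inner node.

Suppose that the active instructions perform such elements, with product $g$ from top to bottom. The digits of the binary blocks are never $1$, so their bits are transmitted correctly. The used channels at the top therefore spell the unique leaf $\ell$ such that the down letters of $\ell$ and the up letters of $\ell g$ are all zero. The output is the last bit of $\ell$, which we denote by $\phi(g)$.

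We analyse $\phi$ through a game between two players, Circuit and Adversary. A \emph{schedule} is a sequence of pairs $(U,D)$ of positive integers, called \emph{periods}. Its \emph{cost} is the sum of all these integers. A position is a triple $(u,H,v)$ with $u,v\in G$ and $H\leq G$, initially $(1,G,1)$. A period consists of an \emph{up phase} of capacity $U$ and then a \emph{down phase} of capacity $D$.

In a phase of capacity $c$, Circuit chooses a subgroup $H'\leq H$ of index at most $2^c$. Adversary then chooses $h\in H$ and $h'\in H'$. The new position is
$$(uh,H',h'v)\ \text{ in an up phase},\qquad (uh',H',hv)\ \text{ in a down phase}.$$
Circuit wins if $\phi$ is constant on $uHv$ in the final position. Otherwise Adversary wins.

\begin{theorem}\label{togame}
Let $N$ be sufficiently large in terms of $R$. If the output of $Z_{R,N}$ is computed by a circuit of treewidth $w\leq6R$, then there is a schedule of cost at most $w+3$ on which Circuit wins for every pattern.
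\end{theorem}

\begin{theorem}\label{game}
For every schedule of cost at most $6R-13$ there is a pattern for which Adversary wins.
\end{theorem}

{\bf Proof of Theorem \ref{lower}.}
By Theorems \ref{togame} and \ref{game}, for large $N$ every circuit for the output of $Z_{R,N}$ has treewidth at least $6R-15$. By Lemma \ref{cw} we may take $R=k/2-O(1)$. Small values of $k$ are covered by the choice of $c_0$. $\blacksquare$

\subsection{Proof of Theorem \ref{togame}}
Let $C$ be the given circuit. Below, \emph{many} means a number that tends to infinity with $N$ when $R$ is fixed. The number of steps in the argument is bounded in terms of $R$.

{\bf Passing to a path.}
For each data variable, turn its input gate into an {\sc or} gate fed by a new input gate, and put these two gates into a new, \emph{marked} leaf bag. By duplicating bags, make the tree have maximum degree three. Walk down from a root, always entering the subtree with the most marked leaves. Marked leaves are left behind at $\log_3N$ or more nodes of the walk.

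Unite the bag of each node of the walk with all bags hanging from that node. This gives a path decomposition, whose bags we call \emph{parts}. The intersections of consecutive parts, called \emph{separators}, have size at most $w+1$. Each data variable lies in exactly one part. Merging consecutive parts preserves both properties.

By the Erd\H{o}s--Szekeres theorem, after possibly reversing the path, we can select many data variables in distinct parts whose order along the path is their top-to-bottom order in $Z_{R,N}$. Set all other data variables to $0$. Fix the program variables so that each selected variable controls one instruction. By choosing these instructions cyclically and merging parts, we arrange that each part runs $16^R$ times through the list of all instructions. Many parts remain. For every pattern and every $g\in G$, each part has an assignment with product $g$.

{\bf The schedule.}
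List the $i$th separator as $\gamma_{i,1}<\gamma_{i,2}<\cdots$ in the topological order of $C$. Keep a subsequence of many separators of the same size $s\leq w+1$ such that, for each index $a$, the sequence $(\gamma_{i,a})_i$ is strictly increasing, strictly decreasing or constant. Give $a$ the type $\downarrow$, $\uparrow$ or $\circ$, respectively. A \emph{run} is a maximal interval of indices of type $\downarrow$, a maximal interval of type $\uparrow$, or a single index of type $\circ$.

All gates of an earlier run precede all gates of a later run. Indeed, suppose that $a<b$ and $\gamma_{j,a}\geq\gamma_{i,b}$. For $a\leq e\leq b$ we have
$$\gamma_{j,e}\geq\gamma_{j,a}\geq\gamma_{i,b}\geq\gamma_{i,e},$$
with at least one strict inequality. So all these indices $e$ have type $\downarrow$ if $j>i$, and type $\uparrow$ if $j<i$. Hence $a$ and $b$ lie in one run.

Cut the word of types greedily into longest factors that are alternately of the forms $\circ^*{\uparrow}^*$ and $\circ^*{\downarrow}^*$. Only the first factor can be empty. Append an empty factor if their number is odd. The factors are our phases. The capacity of a factor is its length, or $1$ if it is empty. This schedule has cost at most $w+3$ and does not depend on the pattern.

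{\bf The strategy.}
Fix a pattern. Circuit processes the runs in order. In position $(u,H,v)$ it maintains many parts $X_0,\dots,X_{m+1}$, with separators $W_i=X_i\cap X_{i+1}$, such that:
\begin{itemize}
\item $X_0$ and $X_{m+1}$ have fixed assignments, with products $u$ and $v$.
\item Each \emph{inner} part $X_i$, $1\leq i\leq m$, has a designated assignment with product $h_i$ for every $h_i\in H$.
\item The \emph{processed gates}, meaning the gates of processed runs in $W_0,\dots,W_m$, have values independent of $(h_1,\dots,h_m)\in H^m$.
\end{itemize}
This holds initially, with all variables of the two outer parts set to $0$.

Suppose that the next run has type $\circ$, with gate $\gamma$. Every separator gate preceding $\gamma$ is processed. Hence an in-neighbour of $\gamma$ that lies in $X_i$ depends only on $h_i$. If $\gamma$ is not yet constant, it can be made constant by fixing a single $h_i$: make one in-neighbour $1$ for an {\sc or} gate, $0$ for an {\sc and} gate, or constant for a {\sc not} gate. Then merge $X_i$ with an adjacent inner part. The merged part still realizes every element of $H$, so the position is unchanged.

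Suppose next that the run has type $\downarrow$ and length $c$. Let $q_i\in Q=\{0,1\}^c$ be its values in $W_i$. We claim that $q_i$ does not depend on $h_l$ for $l>i+c$. A directed path from a variable of $X_l$ to a gate of the run in $W_i$ meets $W_{i+c},\dots,W_i$ in this order. If it avoids the processed gates, it meets them in gates $\gamma_{j,a_j}$ of the current run, and
$$\gamma_{j,a_j}\leq\gamma_{j-1,a_{j-1}}<\gamma_{j,a_{j-1}}.$$
Then $a_j<a_{j-1}$, which gives $c+1$ distinct indices in a run of length $c$. So every such path contains a processed gate, and the claim follows.

Fix $h_l=1$ unless $c+1$ divides $l$, and keep only the separators whose numbers are multiples of $c+1$. Merge and renumber the parts accordingly. Now $q_i$ is independent of all later parts, and earlier parts influence it only through $q_{i-1}$. Thus $q_0$ is constant and $q_i=\delta_i(q_{i-1},h_i)$ for some maps $\delta_i$.

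Colour a pair $i<j$ by the set of triples $(q,h,q')$ such that some choice of $h_{i+1},\dots,h_j$ with product $h$ leads from $q$ to $q'$. Ramsey's theorem gives many indices $i_0<\dots<i_t<m$ all of whose pairs have the same colour $E$. Define a digraph on $Q\times H$ with an arc from $(q,g)$ to $(q',gh)$ whenever $(q,h,q')\in E$. It is transitive, and every vertex has out-neighbours with every second coordinate.

Let $q^*$ be the value of $q_{i_0}$ when $h_1=\dots=h_{i_0}=1$. Take a terminal strongly connected component reachable from $(q^*,1)$. It contains a vertex $(q,1)$. Both $(q^*,1,q)$ and $(q,1,q)$ belong to $E$. Circuit chooses
$$H'=\{h\in H:(q,h,q)\in E\}.$$
This set is nonempty and closed under products, so it is a subgroup. For each $h\in H$ choose $q_h$ with $(q,h,q_h)\in E$. As the component is terminal, $(q_h,h^{-1},q)\in E$. Hence $q_g=q_h$ implies $gh^{-1}\in H'$, and therefore $[H:H']\leq|Q|=2^c$.

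Merge the parts up to $X_{i_1}$ into the new first part, fixing an assignment with product $u$ that reaches $q$. The stretches between consecutive indices among $i_1,\dots,i_t$ are the new inner parts. Each realizes every element of $H'$ while leading from $q$ to $q$. The remaining parts, which include at least one old inner part, form the new last part. They can realize $hv$ for any $h\in H$ without affecting the values $q$. By also absorbing one new inner part into the first part, we can replace $u$ by $uh'$ for any $h'\in H'$. So the invariant can be restored after every reply of Adversary.

Runs of type $\uparrow$ are symmetric. In a phase with no run of type $\uparrow$ or $\downarrow$, Circuit chooses $H'=H$ and absorbs one inner part at each end.

At the end all separator gates are constant, so the output of $C$ depends on at most one $h_i$. Let a different inner part range over $H$ and set the others to $1$. This shows that $\phi$ is constant on $uHv$. $\blacksquare$

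\subsection{Proof of Theorem \ref{game}}
We describe subgroups by the usual stabilizer chain. Order the inner nodes of the tree by depth, breaking ties arbitrarily. Let $H_x$ be the group of local permutations at $x$ of those elements of $H$ whose local permutations at all earlier nodes are trivial. On these elements, $h\mapsto h_x$ is a homomorphism. Hence $|H|=\prod_x|H_x|$. In a phase of capacity $c$, the \emph{factors} $[H_x:H'_x]$ therefore have product at most $2^c$.

Call $x$ \emph{free} if $H_x$ is the whole alternating group, and \emph{frozen} otherwise. Give weight $1$ to nodes with four children and weight $2$ to nodes with nine. Proper subgroups of $A_4$ and $A_9$ have index at least $3$ and $9$, respectively. So a phase of capacity $c$ freezes nodes of total weight at most $\nu(c)=\lfloor c/\log_23\rfloor$. We have
\begin{equation}\label{nu}
\nu(1),\dots,\nu(7)=0,1,1,2,3,3,4,\qquad \nu(c)\leq(2c-1)/3,
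\end{equation}
the inequality holding because $\log_23>3/2$. The \emph{damage} $d(x)$ is the total weight of the frozen nodes in the subtree rooted at $x$, including $x$.

In a position $(u,H,v)$, each inner node $x$ has a \emph{preferred child} $y$. If $x$ is a down node, it is the child for which $yu^{-1}$ ends in the zero letter. If $x$ is an up node, it is the child for which $yv$ does. Following preferred children from the root gives the \emph{play}. The play ends at $\ell u$, where $\ell$ is the leaf defining $\phi(uv)$.

Let $h$ have trivial local permutations at all nodes before $x$. Replace $u$ by $uh$ if $x$ is a down node, and $v$ by $h^{-1}v$ if $x$ is an up node. This applies $h_x$ to the preferred child of $x$ and changes no preference at smaller depth. Thus, within one reply, Adversary can \emph{steer} nodes in order of increasing depth:
\begin{itemize}
\item He can move the preferred child of $x$ anywhere in its $H'_x$-orbit.
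\item If the direction of $x$ is opposite to that of the phase, he can use the $H_x$-orbit. In particular, he can choose any child if $x$ was free before the phase.
\end{itemize}
Note that he can always descend one level along the play so that a positive damage decreases. At a free node he steers to a least damaged child, and at a frozen node he leaves its weight behind.

{\bf The pattern.}
We assign consecutive blocks to the periods, using a counter $r$ that starts at $0$. A period $(U,D)$ is \emph{exceptional} if either $r=0$ and $\{U,D\}=\{1,4\}$, or $r=3$ and $U+D=8$. Otherwise it is \emph{ordinary}.
\begin{itemize}
\item For an ordinary period, write $r+U+D=6p+r'$ with $0\leq r'\leq5$. Assign the next $p$ blocks to it and set the counter to $r'$.
\item To an exceptional period assign one block if $r=0$ and two blocks if $r=3$. Set the counter to $0$. Then \emph{shorten} the next period $(U',D')$, if there is one: treat it as $(U'-1,D')$ if $U'\geq2$, treat it as $(1,D'-1)$ if $U'=1<D'$, and skip it if $U'=D'=1$.
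\end{itemize}
The first block of a period that starts with $r\geq3$ is ternary. All other blocks are binary. Six times the number of assigned blocks is at most the cost plus one. So at least two blocks remain unassigned.

Adversary keeps a current node $x$ on the play and never again changes a preference above it. At the start of each period, shortened where applicable, $x$ lies at the beginning of the next block and satisfies
\begin{equation}\label{inv}
d(x)\leq2,\qquad d(x)=0\text{ if }r\leq2,\qquad x\text{ is free if it has nine children}.
\end{equation}
In particular, $x$ is free at the start of any period that has blocks assigned to it. In such a period, Adversary answers the up phase by steering $x$ to a least damaged child. He does the rest of his steering after the down phase.

\begin{lemma}\label{ordinary}
Adversary can maintain (\ref{inv}) through an ordinary period.
\end{lemma}

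{\bf Proof.}
First let $p=0$, so that $x$ stays in place. As the period is ordinary, $U,D\leq3$. Each phase thus freezes weight at most $1$, and no node with nine children. If $r\geq3$ or $r'\leq2$, then $U=D=1$ and nothing is frozen. Hence (\ref{inv}) is preserved.

Now let $p\geq1$. It suffices to descend through the $p$ blocks and reach damage $0$ if $r'\leq2$, and damage at most $1$ otherwise. Put $b=4p$ if $r'\leq2$ and $b=4p+2$ otherwise. By (\ref{nu}),
\begin{equation}\label{budget}
\nu(U)+\nu(D)\leq b,\qquad\text{and}\qquad\nu(U)+\nu(D)\leq b-2\ \text{ if }r\geq3.
\end{equation}
So $d(x)\leq b$ at the end of the period.

Suppose that $x$ is still free. Steer it to a least damaged child. If $x$ has four children, that child has damage at most $\lfloor b/4\rfloor=p$, and $2p-1$ levels remain. If $x$ has nine children, the damage is at most $\lfloor b/9\rfloor\leq2p-2$, and $2p-2$ levels remain. In both cases the damage can be brought to $0$.

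Suppose now that $x$ is frozen. Define $\Psi$ in the same way as the damage, but count four times every node frozen before the current down phase. Adversary can pass a down node so that $\Psi$ becomes at most $\max(\Psi-1,0)$. He can pass an up node so that it becomes at most $\max(\lfloor\Psi/4\rfloor,\Psi-4)$, because either he can choose any child or the node itself counts four times. Therefore a binary block turns a bound $\Psi\leq\beta$, with $\beta\geq4$, into $\Psi\leq\beta-4$. It also turns $\Psi\leq6$ into $\Psi\leq1$. Thus a bound $\Psi\leq b$ in front of $p$ binary blocks is sufficient, and so is $\Psi\leq b-4$ in front of $p-1\geq1$ binary blocks.

Let $y$ be the child of $x$ chosen after the up phase, and let $e$ be the frozen weight strictly below $x$ at that moment. If $x$ has four children, then $y$ had damage at most $e/4$. Hence $\Psi(y)\leq d(x)-1\leq b-1$. This is the bound obtained by passing a down node with $\Psi\leq b$, so we are done.

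If $x$ has nine children, then $y$ had damage at most $\lfloor e/9\rfloor$. We have $4\lfloor e/9\rfloor\leq\max(e-2,0)$, and at most two units of $e$ come from earlier periods. Since $x$ itself has weight $2$, (\ref{budget}) gives
$$\Psi(y)\leq\nu(U)+\nu(D)-2\leq b-4.$$
This suffices unless $p=1$ and $r'\geq3$. In that case $U+D\leq7$, because $r\geq3$ and the period is ordinary. Then $e<9$, so $y$ was undamaged before the down phase. If $x$ was frozen in the down phase, then $d(y)\leq\nu(6)-2=1$. Otherwise $U\geq4$, and $d(y)\leq\nu(3)=1$. $\blacksquare$

\begin{lemma}\label{exceptional}
In an exceptional period, Adversary can bring the play to an up node $z$ of the last assigned block with the following property. The preferred child of $z$ is undamaged, and either $z$ is free and has at least three undamaged children, or all children of $z$ are undamaged and the $H_z$-orbit of the preferred child has size at least three.
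\end{lemma}

{\bf Proof.}
If $r=0$ and $(U,D)=(4,1)$, the child of $x$ chosen after the up phase is undamaged and remains so. Take it as $z$.

In the other cases we first find a down node $y$ of the last assigned block that lies on the play, was undamaged before the down phase, and whose subtree receives factors of product at most $16$ in that phase. If $r=0$ and $(U,D)=(1,4)$, take $y=x$.

If $r=3$, then $d(x)\leq6$ throughout the period, so $x$ always has an undamaged child. If $x$ stays free, steer to such a child $y$ at the end. Otherwise let $y$ be the child chosen after the up phase. The product in its subtree is at most $2^7/9$ if $x$ was frozen in the down phase. It is at most $2^4$ if $x$ was frozen in the up phase, since then $U\geq4$.

Now $d(y)\leq2$. If $y$ is free, steer to an undamaged child $z$. Otherwise let $z$ be the preferred child of $y$. The factors in the subtree of $z$ have product at most $16/3<6$, so at most one node there is frozen. If that node is $z$, then $H_z$ has index $3$ or $4$ in $A_4$, and hence has an orbit of size at least three. Since $z$ was free before the down phase, Adversary can choose its preferred child as required. $\blacksquare$

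{\bf Proof of Theorem \ref{game}.}
We must show how Adversary leaves the node $z$ of Lemma \ref{exceptional} during the next period $(U',D')$.

Suppose that $U'\geq2$. If the up phase has a factor at least $2$ at $z$, he keeps the preferred child. Otherwise he chooses, among the previously undamaged children in its orbit, one whose subtree receives the smallest product of factors. In both cases that product is at most $2^{U'-1}$.

Suppose that $U'=1$. The up phase freezes no node and at most halves the orbit, so two undamaged children remain available. After the down phase he steers $z$ to one whose subtree receives a product at most $2^{D'/2}$. This is at most $2^{D'-1}$ if $D'\geq2$, and nothing is frozen if $D'=1$.

In each case the chosen subtree starts undamaged and receives no more than the shortened period allows. Lemmas \ref{ordinary} and \ref{exceptional} use only the factors in the subtree of the current node, so they apply to the shortened period with $r=0$. When $U'=1$, no steering after the up phase is needed there, as there is no damage to avoid.

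After the last period the play thus contains a node of damage at most $2$ at the beginning of the unassigned blocks. At least four levels remain. As part of his last reply, Adversary descends two more levels and reaches an undamaged node. The last inner node of the play is then a free up node. Replacing $v$ by $hv$ for suitable $h\in H$ gives the play any last letter and keeps its other letters. The last letter of $\ell$ therefore also takes all values, so $\phi$ is not constant on $uHv$. $\blacksquare$

\section{From small rankwidth to small treewidth}
We use the directed version of rankwidth called bi-rank-width \cite{KR}. Let $M$ be the adjacency matrix of a circuit over $\mathbb F_2$, with rows for tails and columns for heads. Consider a tree whose leaves are the gates and whose inner nodes have degree three. Each edge splits the gates into sets $A$ and $B$ and has width $\mathrm{rank}\,M[A,B]+\mathrm{rank}\,M[B,A]$. The \emph{rankwidth} is the minimum, over such trees, of the largest width of an edge.

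\begin{theorem}\label{rank}
For every circuit $Z$ of rankwidth $r\geq1$ there is a circuit $Z^*$ of treewidth at most $3r(r+1)$ with $|Z^*|\leq2^{O(r^2)}|Z|$ and $functions(Z)\subseteq functions(Z^*)$. Some functions with circuits of rankwidth at most $r$ require treewidth $\Omega(r^2)$.
\end{theorem}

{\bf Proof.}
Consider an oriented edge $(A,B)$ of the tree, a value $b\in\{0,1\}$ and a gate $t$. Take the rows of $M[A,B]$ whose gates have value $b$, restrict them to the columns that are at most $t$, and let $L^b_t(A)$ be their span.

Choose a column basis $c_1<\dots<c_s$ of $M[A,B]$ greedily in topological order. Then $L^b_t(A)$ is determined by its projection to the basis columns that are at most $t$. Given the projection to $c_1,\dots,c_{i-1}$, the projection to $c_1,\dots,c_i$ can be specified by $i$ bits. One bit tells whether it contains the last unit vector. If it does not, the other bits give a linear form expressing the last coordinate.

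Fix such an encoding and create a gate with \emph{time} $c_i$ for each of these bits. The gates of $(A,B)$ with time at most $t$ determine $L^0_t(A)$ and $L^1_t(A)$. The two orientations of an edge have at most $r(r+1)$ gates in total. Also keep a gate with time $g$ for each gate $g$ of $Z$. These gates are computed as follows.
\begin{itemize}
\item If $A=\{g\}$, the gates of $(A,B)$ are functions of $g$, and their times exceed $g$.
\item If an inner node splits $A$ into $A_1$ and $A_2$, then $L^b_t(A)$ is the sum of the restrictions of $L^b_t(A_1)$ and $L^b_t(A_2)$ to $B$. So each gate of $(A,B)$ is a function of gates with no larger time on the two incoming edges.
\item A non-input gate $g$ of $Z$ has an in-neighbour of value $b$ exactly when $L^b_g(A)\neq0$, where $A$ consists of all other gates. So $g$ is a function of the gates of $(A,\{g\})$, which have time $g$.
\end{itemize}
Time never decreases along these dependencies, and it increases on leaving a gate of $Z$. Along dependencies between edge gates, the set $A$ grows. Hence there is no cycle.

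Let the bag of a node consist of the gates of its incident edges and, at a leaf, the corresponding gate of $Z$. Each bag has size at most $3r(r+1)$. Implement each function by a {\sc dnf}. Each term goes into its own copy of the relevant bag, and each of its {\sc not} gates goes into a leaf bag of size three. This proves the upper bound.

For the lower bound, let $l$ range from $1$ to $3\cdot2^d$, and let $u,v$ range over the nonzero vectors of $\mathbb F_2^d$. Take variables $x_l,p_{l,u},q_{l,v}$ and gates
$$a_{l,u}=x_l\wedge p_{l,u},\qquad b_{l,v}=\bigvee_{l'}\ \bigvee_{u:\langle u,v\rangle=1}a_{l',u},\qquad c_{l,v}=x_l\wedge q_{l,v}\wedge b_{l,v}.$$
The output is the disjunction of all $c_{l,v}$. Order the gates by $l$ and then by the vector, with $x_l$ first in its group. Across any cut of this order, the wires from $a$-gates to $b$-gates have rank at most $d$ in each direction. All other crossing wires are incident with one of $O(1)$ gates. So the rankwidth is at most $2d+O(1)$.

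Take an equivalent circuit of treewidth $w$, and give the variables $x_l$ marked leaves as in the proof of Theorem \ref{togame}. Some edge of the tree has at least $2^d$ of them on either side. Fix the other variables so that the two sides encode arbitrary sets $X$ and $Y$ of nonzero vectors, and the output is $0$ exactly when $X\perp Y$.

Two players holding the two sides can evaluate the output with $2(w+1)+1$ bits of communication. They go through the separator in topological order, each announcing the conjunction or disjunction of the in-neighbours on his side. On the other hand, the pairs $(L,L^\perp)$, for subspaces $L\leq\mathbb F_2^d$, form a fooling set. Indeed, if both crossed pairs of $L$ and $L'$ are orthogonal, then $L\subseteq L'\subseteq L$. There are at least $2^{\lfloor d^2/4\rfloor}$ subspaces, so $w=\Omega(d^2)$. $\blacksquare$

\section{Application to knowledge compilation}
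A {\sc dnnf} is a circuit, possibly with constants, in which only variables are negated and the inputs of each {\sc and} gate have disjoint sets of variables. It is \emph{deterministic} if no two inputs of an {\sc or} gate can be true together. Theorem \ref{upper} can be combined with any compiler for circuits of small treewidth. A small explicit base is obtained by using the five outcomes per label directly.

\begin{theorem}\label{dnnf}
A single-output circuit $Z$ of cliquewidth $k$ has an equivalent deterministic {\sc dnnf} with $O(11^k|Z|)$ gates and wires.
\end{theorem}

{\bf Proof.}
Regard {\sc not} gates as {\sc nor} gates. A \emph{state} of a node $t$ of the $k$-expression gives each class $S$ at $t$ two sets $in(S),out(S)\subseteq\{0,1\}$. The set $out(S)$ is nonempty. The set $in(S)$ is nonempty exactly when some operation strictly above $t$ adds arcs into $S$. If the output gate is present at $t$, the state also specifies its value.

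Evaluate the circuit built at $t$, giving each gate of $S$ the elements of $in(S)$ as additional constant inputs. The state \emph{holds} if the set of values taken in each class $S$ is $out(S)$ and the output gate has the specified value. We construct a gate for each state that is true exactly when the state holds.

At a leaf this gate is a literal or a constant. At a node adding arcs from $S'$ to $S$, we reuse the gate of the child's state in which $in(S)$ is replaced by $in(S)\cup out(S')$. This is correct because, if either state holds, its evaluation satisfies the gate equations of the other, and these have a unique solution by acyclicity. A renaming that merges no classes also needs no new gates.

At the remaining nodes, each class of a child inherits the set $in$ of the class containing it. At a merging of labels, take the disjunction of the child's states that give the required sets $out$ and output value. At a union node, do the same with conjunctions of pairs of states. These conjunctions are decomposable. The disjunctions are deterministic, since their alternatives have the same sets $in$ and assert different results. Finally, take the disjunction of the root states with output value $1$.

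It remains to count the states that can hold. If $0\in in(S)$, the values of the {\sc and} gates of $S$ are forced. If $1\in in(S)$, the values of its other gates are forced. So for $in(S)=\{0\},\{1\},\{0,1\}$, the numbers of possible sets $out(S)$ are bounded by one of the vectors
$$(1,3,1),\qquad(3,1,1),\qquad(2,2,1),$$
depending on the gate types in $S$. If $in(S)=\emptyset$, there are at most three possibilities. Hence a node has $O(5^k)$ relevant states. At a union node, a label present in both children contributes at most $9$ combinations if its set $in$ is empty. Otherwise it contributes at most the inner product of two of these vectors, which is at most $11$. Only $O(|Z|)$ nodes create gates, and the bound follows. $\blacksquare$

\section{Discussion}
We have shown that converting cliquewidth $k$ into treewidth costs $3k$ in the worst case, up to an additive constant that we have not determined. Our hard circuits are very large in terms of $k$, because the proof uses Ramsey's theorem. It would be interesting to know whether the factor $3$ is already necessary for circuits of size $2^{O(k)}$.

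Two further quantitative questions remain. The first is whether the conversion of Theorem \ref{rank} can be achieved with only $r^{O(1)}|Z|$ gates. The second is to find the best base of the exponent in Theorem \ref{dnnf}.

\end{document}
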